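\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\e}{\varepsilon}
\newcommand{\Ad}{\operatorname{Ad}}

\title{On a short classification of intermediate subfactors of Goodman-de la Harpe-Jones subfactors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Xu's classification of the intermediate subfactor lattices of Goodman-de la Harpe-Jones subfactors. Starting from the $A$-$D$-$E$ classification of these subfactors and the basic properties of induction, it uses only Frobenius reciprocity and dimension counts. It also finds five intermediate subfactors missing from the original lists, and corrects three lattices at level $10$. Xu's applications to the conjectures of Wall and Aschbacher-Guralnick remain valid.
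\end{abstract}

\section{Introduction}

Let $N\subset M$ be an irreducible inclusion of factors with finite index, and let $M_1$ be its basic construction. The factors between $N$ and $M$ form a lattice. For a crossed product by a finite group this is the lattice of subgroups, so questions about subgroups have counterparts for subfactors. Xu \cite{X} proposed the following counterpart of Wall's conjecture.

\begin{conjecture}\label{wall}
$N\subset M$ has fewer than $\dim(N'\cap M_1)$ maximal intermediate subfactors.
\end{conjecture}

Wall's conjecture is now known to fail for some groups \cite{Lu}, so the question is which families obey the bound. The main result of \cite{X} determines the lattices of all Goodman-de la Harpe-Jones (GHJ) subfactors \cite{GHJ}. It follows that they obey the bound, and that one of them violates a counterpart of a conjecture of Aschbacher and Guralnick. One of the lattices had been found earlier by Grossman and Jones \cite{GJ}.

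The proof in \cite{X}, the only one we know of, treats the Dynkin diagrams in turn. It uses the $S$-matrix to compare exponents, constructs a fusion graph for each mixed $D$-$E$ case, and inspects the systems of induced sectors computed in \cite{Xb,BE3,BEK2}.

In this paper we replace these tools by three elementary facts. The first says when the product of a sector of $SU(2)_k$ with a vertex of a diagram is irreducible (Lemma \ref{arm}). The second is the Clifford theory of a subfactor of index two (Lemma \ref{lift}). Each applies to all diagrams at once, and with a dimension bound they settle every case except that of two diagrams of type $E$. The third is a sum rule for dimensions (Lemma \ref{sum}), from which we derive what that last case needs. We use no $S$-matrix, modular invariant or conformal inclusion, and quote no fusion graph of induced sectors. The answer, Theorems \ref{list} and \ref{order}, consists of four uniform families and a table. It contains every subfactor found in \cite{X} and five more; Remark \ref{compare} records the differences.

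We keep two ideas from \cite{Xl,X}: an intermediate subfactor is described by a pair of sectors, and the $A$-$D$-$E$ classification is applied to the first of them. The factorization of a vertex along an arm also appears in \cite[\S4]{KLPR}. The facts in Proposition \ref{small} are known from \cite{Oc,Xb,BE3,BEK2,Go}, and in part from \cite{EK}, and sums of squared dimensions are a standard tool in that literature. We prove these facts directly.

The paper is organized as follows. \S2 contains the quoted results and the lemmas. In \S3 we find all intermediate subfactors. In \S4 we find their inclusions and give the two applications.

\section{Preliminaries}

\subsection{Sectors}

Fix a level $k\ge1$, and put $h=k+2$ and $m=k/2$. Let $M$ be a local algebra of the $SU(2)_k$ net; it is the hyperfinite type $III_1$ factor. All endomorphisms of $M$ below have finite index. Equations between them are equations of sectors unless we call them \emph{exact}. We write $d(x)$ for the statistical dimension and $\langle x,y\rangle$ for the dimension of the intertwiner space, and we use Frobenius reciprocity freely.

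By \cite{Wa,GL} the net has braided, self-conjugate irreducible sectors $\la_0=1,\la_1,\dots,\la_k=J$ with the $SU(2)_k$ fusion rules. Their dimensions and statistics phases are
\[
d_n=\frac{\sin((n+1)\pi/h)}{\sin(\pi/h)},\qquad \omega_n=\exp\frac{2\pi i\,n(n+2)}{4h}.
\]
In particular $J\la_n=\la_{k-n}$, and
\begin{equation}\label{fus}
\la_1\la_n=\la_{n-1}+\la_{n+1}\quad(0<n<k),\qquad
\la_n^2=\la_0+\la_2+\dots+\la_{2n}\quad(n\le m).
\end{equation}
Let $\Delta$ be the set of finite sums of the $\la_n$.

\subsection{Intermediate subfactors as pairs of sectors}

Let $v$ be irreducible, and let $L(v)$ be the set of factors strictly between $v(M)$ and $M$. Each of them is isomorphic to $M$, so it equals $u(M)$ for an exact factorization $v=u\beta$ with $u,\beta$ irreducible and $d(u),d(\beta)>1$. Conversely, an equation of sectors $v=u\beta$ becomes exact after an inner perturbation of $u$. As in \cite{X} we write $[u,\beta]$ for $u(M)$. The next lemma, also from there, shows that this depends only on the two sectors.

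\begin{lemma}\label{pair}
$[u,\beta]\subset[u',\beta']$ if and only if $u=u'\mu$ and $\beta'=\mu\beta$ for some sector $\mu$. Equality holds if and only if $\mu$ is an automorphism.
\end{lemma}

\begin{proof}
Given the inclusion, take $\mu=u'^{-1}u$. Given $\mu$, represent it so that $\beta'=\mu\beta$ exactly. Then $u=\Ad U\circ u'\mu$ exactly for some unitary $U$. Hence $v=\Ad U\circ v$, so $U$ is a scalar and $u(M)=u'(\mu(M))$.
\end{proof}

Thus $[u,\beta]\mapsto[\bar\beta,\bar u]$ is an order-reversing bijection from $L(v)$ to $L(\bar v)$.

\subsection{Dual GHJ subfactors}

A \emph{dual GHJ subfactor} is an irreducible $v$ with $v\bar v\in\Delta$. We use the classification of the corresponding $Q$-systems in the following form.

\begin{theorem}[{\cite[Theorem 2.1]{KLPR}}]\label{ade}
If $v$ is a dual GHJ subfactor, the irreducible subsectors of the $\la_nv$ are the vertices of an $A$-$D$-$E$ diagram $\Gamma$ with Coxeter number $h$, whose adjacency matrix is left multiplication by $\la_1$. Every such diagram occurs. Two pointed diagrams $(\Gamma,v)$ and $(\Gamma',v')$ are isomorphic if and only if $v'=v\mu$ for an automorphism $\mu$ of $M$.
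\end{theorem}

The conjugate $\bar v$ has the standard invariant of the GHJ subfactor of $(\Gamma,v)$ \cite[\S2]{KLPR}, and the standard invariant determines the lattice \cite{Bi}. So it suffices to find $L(v)$. We fix one realization of each diagram and name the vertices as follows.
\begin{itemize}
\item Type $A$ is the path $\la_0,\dots,\la_k$, with root $1$.
\item Type $D=D_{m+2}$, for even $k\ge4$, is a path $\ka_0,\dots,\ka_{m-1}$ with two ends $f,f'$ attached to $\ka_{m-1}$. The root is $\ka=\ka_0$.
\item Type $E_r$, for $r=6,7,8$ and $k=10,16,28$, is a path $v_0,\dots,v_{r-2}$ with an end $v_{r-1}$ attached to $v_{r-4}$. The root is $\rho=v_0$.
\end{itemize}
In types $D$ and $E$, the \emph{arm} of an end is the path from it to the branch vertex. Its length is less than $m$. In type $A$ the arm of an end is the whole diagram.

\begin{lemma}\label{arm}
Let $w$ be a vertex and $1\le n\le m$. Then $\la_nw$ is irreducible if and only if $w$ is an end whose arm has length at least $n$. In that case $\la_nw$ is the vertex of the arm at distance $n$ from $w$.
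\end{lemma}

\begin{proof}
By (\ref{fus}), $\langle\la_nw,\la_nw\rangle=\sum_{j\le n}\langle\la_{2j}w,w\rangle$ is nondecreasing in $n$. So if $\la_nw$ is a vertex, then so is $w_j=\la_jw$ for all $j\le n$. The equations $\la_1w_0=w_1$ and $\la_1w_j=w_{j-1}+w_{j+1}$ say that $w_0$ is an end and that $w_1,\dots,w_{n-1}$ have valency two. The same recursion gives the converse.
\end{proof}

The recursion computes every $\la_nw$. In type $D$ it gives $\la_n\ka=\la_{k-n}\ka=\ka_n$ for $n<m$, and $\la_m\ka=f+f'$. In type $E$ it gives the following table, where $024$ means $v_0+v_2+v_4$, and so on.
\begin{equation}\label{knit}
\begin{array}{c|c|l}
 & w & \la_0w,\ \la_1w,\ \la_2w,\ \dots\\ \hline
E_6 & v_0 & 0,\ 1,\ 2,\ 35,\ 24,\ 13,\ 02\\
 & v_5 & 5,\ 2,\ 13,\ 024,\ 135,\ 22\\ \hline
E_7 & v_0 & 0,\ 1,\ 2,\ 3,\ 46,\ 35,\ 24,\ 13,\ 026\\
 & v_5 & 5,\ 4,\ 3,\ 26,\ 13,\ 024,\ 135,\ 246,\ 33\\ \hline
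E_8 & v_0 & 0,\ 1,\ 2,\ 3,\ 4,\ 57,\ 46,\ 35,\ 24,\ 137,\ 024,\ 135,\ 246,\ 357,\ 44\\
 & v_6 & 6,\ 5,\ 4,\ 37,\ 24\\
 & v_7 & 7,\ 4,\ 35,\ 246,\ 1357
\end{array}
\end{equation}
Left multiplication by $J$ is a symmetry of the diagram. It is trivial on $E_7$ and $E_8$. It is the flip on $A$, and also on $E_6$ because $\la_6v_0\ne\la_4v_0$. On $D$ it fixes each $\ka_n$, and it fixes $f$ exactly when $m$ is even: $\la_1(f-f')=0$ implies $J(f-f')=(-1)^m(f-f')$.

For vertices of one diagram we have $u\bar w=\sum_n\langle\la_nw,u\rangle\la_n$. Hence
\begin{equation}\label{prod}
\begin{array}{lll}
D: & \ka_n\bar\ka=\la_n+\la_{k-n}, & f\bar\ka=f'\bar\ka=\la_m;\\
E_6: & \rho\bar\rho=1+\la_6, & v_5\bar v_0=\la_3+\la_7;\\
E_7: & \rho\bar\rho=1+\la_8+\la_{16}, & v_5\bar v_0=\la_5+\la_{11};\\
E_8: & \rho\bar\rho=1+\la_{10}+\la_{18}+\la_{28}. &
\end{array}
\end{equation}
Let $I_\Gamma$ be the index of the root, and put $t(w)=d(w)/\sqrt{I_\Gamma}$. Then $t$ is the Perron-Frobenius vector with least entry $1$. We have $I_A=1$, $I_D=2$, $t(\ka_n)=d_n$ and $t(f)=d_m/2$. In type $E$ the values, to three decimals, are
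\begin{equation}\label{dims}
\begin{array}{c|l|c|c}
 & t(v_0),\ t(v_1),\ \dots & d_m & I_\Gamma\\ \hline
E_6 & 1,\ 1.932,\ 2.732,\ 1.932,\ 1,\ 1.414 & 3.864 & 4.732\\
E_7 & 1,\ 1.970,\ 2.879,\ 3.702,\ 2.532,\ 1.286,\ 1.879 & 5.759 & 7.759\\
E_8 & 1,\ 1.989,\ 2.956,\ 3.891,\ 4.783,\ 3.218,\ 1.618,\ 2.405 & 9.567 & 19.479
\end{array}
\end{equation}

\subsection{Sectors between two diagrams}

For diagrams $\Lambda,\Gamma$, let $S(\Lambda,\Gamma)$ be the set of irreducible subsectors of the $\bar uw$, with $u\in\Lambda$ and $w\in\Gamma$. Any one $u$ already gives them all, since every other vertex lies in some $\la_nu$. For $\beta\in S(\Lambda,\Gamma)$, the sector $u\beta$ is therefore contained in some $u\bar uw$, and is a sum of vertices of $\Gamma$. Note that $S(A,\Gamma)=\Gamma$, and that conjugation maps $S(\Lambda,\Gamma)$ onto $S(\Gamma,\Lambda)$.

\begin{lemma}\label{sum}
Put $W=\sum_nd_n^2$. Then $\sum_{\beta\in S(\Lambda,\Gamma)}d(\beta)^2=W$. In particular $\sum_{w\in\Gamma}t(w)^2=W/I_\Gamma$.
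\end{lemma}

\begin{proof}
Summing $\langle u\beta,w\rangle d(\beta)d(w)$ over $\beta$ and $w$ in the two orders gives
\[
d(u)\sum_\beta d(\beta)^2=d(u)\sum_wd(w)^2.
\]
So the sum does not depend on $\Lambda$. By conjugation it does not depend on $\Gamma$. For $\Lambda=\Gamma=A$ it is $W$.
\end{proof}

Since $\ka\bar\ka=1+J$, we have $d(\ka)^2=2$. Thus $\bar\ka\ka=1+g$ for an outer automorphism $g$, and $\ka g=\ka$. Multiplying $f\bar\ka=\la_m$ by $\ka$ gives $f+fg=f+f'$, so $fg=f'$.

\begin{lemma}\label{lift}
Let $w\in\Gamma$. If $Jw\ne w$, then $\bar\ka w$ is irreducible. If $Jw=w$, then $\bar\ka w=\hat w+g\hat w$ is a sum of two distinct irreducibles, and $\ka\hat w=w$. These irreducibles make up $S(D,\Gamma)$.
\end{lemma}

\begin{proof}
We have $\langle\bar\ka w,\bar\ka w\rangle=1+\langle Jw,w\rangle$. If $Jw=w$, then $\bar\ka w=x+y$ with $x\ne y$ irreducible, and $\ka x+\ka y=2w$. So $\ka x=w$ and $\bar\ka w=\bar\ka\ka x=x+gx$.
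\end{proof}

We call $\hat w$ and $g\hat w$ the \emph{lifts} of $w$, and write $\check w$ for the conjugate of a lift.

\subsection{Induced endomorphisms}

In this subsection $\Gamma$ has type $E$, and $\theta=\rho\bar\rho$. Let $\e^+(\la,\mu)$ be the braiding, and put $\e^-(\la,\mu)=\e^+(\mu,\la)^*$. The induced endomorphisms $a_n^\pm$ of \cite{LR,Xb,BE1} satisfy the exact equations
\begin{equation}\label{ind}
\rho\, a_n^\pm=\Ad\e^\pm(\la_n,\theta)\circ\la_n\rho,\qquad a_n^\pm\bar\rho=\bar\rho\la_n .
\end{equation}
We use their general properties from \cite[\S3]{BEK1} and \cite[Lemma 3.24]{BE1}. Each map $\la_n\mapsto a_n^\pm$ preserves sums, products and conjugates of sectors. The sectors $a_n^+$ and $a_j^-$ commute. Finally,
\begin{equation}\label{right}
wa_n^\pm=\la_nw\qquad(w\in\Gamma).
\end{equation}
The next lemma is our only other use of the braiding. Its argument is familiar from \cite{BE1}.

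\begin{lemma}\label{chiral}
For $\Gamma=E_r$ and $1\le n\le r-4$, the sectors $a_n^+$ and $a_n^-$ are irreducible and distinct.
\end{lemma}

\begin{proof}
They are irreducible because $\rho a_n^\pm=\la_n\rho=v_n$ is. By (\ref{ind}), a unitary intertwining them commutes with $\bar\rho\la_n(M)$, so it is a scalar, and $a_n^+=a_n^-$ exactly. By (\ref{ind}) again, the monodromy $\e^+(\theta,\la_n)\e^+(\la_n,\theta)$ then commutes with $\la_n\rho(M)$, so it is a scalar. Hence the monodromy of $\la_n$ with $\la_j\prec\theta$ is a scalar, where $j=6,8,10$ respectively. But this monodromy acts on $\la_l\prec\la_n\la_j$ by $\omega_l/\omega_n\omega_j$. Both $l=j-n$ and $l+2$ occur, and $\omega_{l+2}/\omega_l=e^{2\pi i(l+2)/h}\ne1$.
\end{proof}

\begin{proposition}\label{small}
The elements of $S=S(\Gamma,\Gamma)$ with dimension at most $\max t$ are the following distinct sectors.
\begin{itemize}
\item[$E_6$:] $1,\ \gamma,\ \sigma,\ a_1^\pm,\ \gamma a_1^\pm,\ a_2^\pm$. Here $\rho\gamma=v_4$, $\rho\sigma=v_5$ and $\sigma a_1^\pm=a_2^\pm$.
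\item[$E_7$:] $1,\ a_1^\pm,\ a_2^\pm,\ a_3^\pm,\ \tau,\ \delta$. Here $\rho\tau=v_4$, and $w\delta=\la_8w-\la_2w$ for $w\in\Gamma$.
\item[$E_8$:] $1,\ \phi,\ s^\pm,\ a_1^\pm,\dots,a_4^\pm,\ \phi a_1^\pm,\ a_1^\pm s^\mp,\ a_1^+a_1^-$. Here $\rho\phi=v_6$, $\rho s^\pm=v_7$, $\phi s^\pm=a_3^\pm$ and $\phi a_2^\pm=a_1^\pm s^\pm=a_4^\pm$.
\end{itemize}
For $E_6$ and $E_8$ these sectors commute with each other.
\end{proposition}

\begin{proof}
The set $S$ is closed under conjugation and under taking constituents of products. So is the set $S^\pm$ of constituents of the $a_n^\pm$, which lies in $S$ by (\ref{right}). Make $S$ a graph by left multiplication by $a_1^+$. Each component has norm $d_1$, and $h$ is even, so each is an $A$-$D$-$E$ diagram with Coxeter number $h$. The component of $1$ is $S^+$.

Call $\sum d(\beta)^2/W$ the \emph{weight} of a subset of $S$. By Lemma \ref{sum}, $S$ has weight $1$, and a component of type $T$ with least dimension $c$ has weight $c^2/I_T$. This is always more than $0.05$, so the decimals in (\ref{dims}) suffice to show that a list of components is complete. We also note the following.
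\begin{itemize}
\item[$(*)$] Suppose that $\eta\in S$ and that $1$ is the only constituent of $\eta\bar\eta$ in $S^+$. Then $S^+\eta$ is a component isomorphic to $S^+$, with least dimension $d(\eta)$.
\end{itemize}
Indeed, $\langle x\eta,y\eta\rangle=\langle\bar yx,\eta\bar\eta\rangle=\langle x,y\rangle$ for $x,y\in S^+$.

\emph{The type of $S^+$.} If it is $A$, then $S^+$ has weight $1$ and contains $a_1^-$. By dimension, $a_1^-$ is $a_1^+$ or $a_{k-1}^+$. Squaring gives $a_2^-=a_2^+$, against Lemma \ref{chiral}.

If it is $D$, then $S^+$ has weight $1/2$. As $d_1^2/2>1$, statement $(*)$ cannot apply to $a_1^-$, whose square is $1+a_2^-$. So $a_2^-$ is a vertex of $S^+$ of dimension $d_2$, other than $a_2^+$. It must be an end of the fork. Thus $d_m=2d_2$, which excludes $k=10$ and $k=28$.

The type is not $E_7$, because no sector has dimension strictly between $1$ and $\sqrt2$ \cite{Jo}. So $S^+$ has type $E_6,D_{10},E_8$ for $\Gamma=E_6,E_7,E_8$. The same holds for $S^-$ with the action of $a_1^-$.

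By (\ref{knit}) the $\la_nv_0$ span the vertices, so $v_i=p_i(\la_1)v_0$ for rational polynomials $p_i$. For $E_6$ and $E_8$ it follows that $S^\pm$ consists of the $p_i(a_1^\pm)$, and that $\rho\,p_i(a_1^\pm)=v_i$. These sectors are self-conjugate and commute. An identity within $S^+$, or within $S^-$, can be checked after multiplying by $\rho$. In particular the $a_n^-$ of Lemma \ref{chiral} are not in $S^+$.

\emph{$E_6$.} By $(*)$, $S^+$ and $S^+a_1^-$ are two components. Their weights add up to $(1+d_1^2)/I_\Gamma=1$, so they exhaust $S$. Sectors of dimension less than $d_1$ therefore lie in $S^+$. Hence $\gamma=p_4(a_1^\pm)$ and $\sigma=p_5(a_1^\pm)$ do not depend on the sign. Also $\rho\sigma a_1^\pm=\la_1v_5=v_2$. The list consists of $S^+$ and of $a_1^-,\gamma a_1^-,\sigma a_1^-$.

\emph{$E_8$.} Put $s^\pm=p_7(a_1^\pm)$. Then $a_1^\pm s^\pm=a_4^\pm$, so $\la_1(ws^\pm)=\la_4w$. The adjacency matrix of $E_8$ is invertible, so the last two rows of (\ref{knit}) give
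\[
v_6s^\pm=v_3,\qquad v_7s^\pm=v_0+v_4 .
\]
Thus $(s^-)^2=1+a_4^-$, and $(*)$ applies to $\eta=1,a_1^-,a_2^-,s^-$. The four components have different least dimensions, and their weights add up to
\[
(1+3.956+8.740+5.783)/19.479=1.
\]
So they exhaust $S$. As before, $\phi=p_6(a_1^\pm)$ does not depend on the sign. The remaining relations follow from $v_6s^\pm=v_3$ and $\la_2v_6=v_4$. By (\ref{dims}), the list consists of $S^+$ and of
\[
\{1,\phi,a_1^+,s^+\}a_1^-,\qquad \{1,\phi\}a_2^-,\qquad \{1,\phi,a_1^+\}s^- .
\]

\emph{$E_7$.} The vertices of $S^+$ are $a_0^+,\dots,a_7^+$ and the two constituents of $a_8^+=a_2^-+\delta$. The formula for $w\delta$ follows from (\ref{right}). The number
\[
\langle a_n^+a_1^-,a_n^+a_1^-\rangle=\langle (a_n^+)^2,1+a_2^-\rangle
\]
is $1$ for $n\le3$ and $2$ for $n=4$. By the proof of Lemma \ref{arm}, $a_1^-$ is the end of an arm of length three in its component. Among $A_{17},D_{10},E_7$ only the root of $E_7$ has this property. The two weights add up to $1/2+d_1^2/I_\Gamma=1$, so there is no third component.

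The second component has dimensions $d_1t(v_i)$, which are at most $\max t=d_3$ only for $i=0,5,6$. For $i=5$ we get $\tau=p_5(a_1^+)a_1^-$, with $\rho\tau=\la_1v_5=v_4$. For $i=6$ we get the only sector of dimension $d_3$ other than $a_3^+$, and this is $a_3^-$ by Lemma \ref{chiral}.
\end{proof}

\section{Classification of intermediate subfactors of dual GHJ subfactors}

Fix a vertex $v\in\Gamma$, and let $[u,\beta]\in L(v)$. Since $u\bar u\prec v\bar v$, the sector $u$ is again a dual GHJ subfactor. By Theorem \ref{ade} we may take $u$ to be a vertex of one of our fixed diagrams $\Lambda$, and it is determined up to the symmetries of $\Lambda$. Then $\beta\in S(\Lambda,\Gamma)$. We solve $u\beta=v$ for each type of $\Lambda$.

By Lemma \ref{pair}, two solutions give the same subfactor exactly when they have the form $[u,\beta]$ and $[u\mu,\mu^{-1}\beta]$ for an automorphism $\mu\in S(\Lambda,\Lambda)$. By Lemma \ref{lift} and Proposition \ref{small}, the only nontrivial such $\mu$ are $J$ in type $A$, $g$ in type $D$ with $k>4$, and $\gamma$ in type $E_6$, apart from those for $D_4$, which we shall not need. Right multiplication by each of these three is the flip of the diagram.

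For $\Gamma$ of type $D$ or $E$, we say that an end $\ell$ \emph{leads to} $v$ if $v$ lies on the arm of $\ell$ at a distance $n\ge1$. Then $v=\la_n\ell$.

\subsection{Type $A$}

We may take $u=\la_n$ with $1\le n\le m$, and $\beta$ is a vertex of $\Gamma$. By Lemma \ref{arm}, $\beta$ is an end. As $d(\beta)>1$, the diagram $\Gamma$ is not of type $A$, and $\beta=\ell$ leads to $v$. We obtain
\[
P_\ell=[\la_n,\ell].
\]
These are distinct, because $n<m$ implies $\la_nJ\ne\la_n$.

\subsection{Type $D$}

First let $u=\ka_n=\la_n\ka$, with $0\le n<m$. Then $w=\ka\beta$ is irreducible, so by Lemma \ref{lift} we have $Jw=w$ and $\beta$ is a lift of $w$. The condition $d(\beta)>1$ reads $d(w)>\sqrt2$. The two lifts give the same subfactor, since $\ka_ng=\ka_n$. The equation $\la_nw=v$ and Lemma \ref{arm} now give
\[
F=[\ka,\hat v]\qquad\text{and}\qquad Q_\ell=[\ka_n,\hat\ell]\quad(\ell\text{ leading to }v).
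\]
No $Q_\ell$ occurs for $k=4$. For $k>4$ they are distinct, because $g$ does not change $\ka\beta$.

It remains to take $u=f$. We may assume $k>4$, since in $D_4$ a symmetry takes $f$ to $\ka$. As $fg\ne f$, different solutions $\beta$ give different subfactors.

If $\beta=\bar\ka w$, then $v=f\bar\ka w=\la_mw$. By Lemma \ref{arm}, $\Gamma=A$ and $w$ is $1$ or $J$. This gives $[f,\bar\ka]\in L(\la_m)$.

Otherwise $\beta$ is a lift of some $w=Jw$, and
\begin{equation}\label{half}
f\hat w+fg\hat w=\la_mw
\end{equation}
is a sum of two sectors of equal dimension. So $\frac12d_m\,t(w)=t(v)\le\max t$. This bound leaves few choices of $w$.
\begin{itemize}
\item In type $A$ we would have $w=\la_m$ and $d_m\le2$, which is false for $k>4$.
\item In type $D$ we have $\max t=d_1d_m/2$, so $t(w)\le d_1$. The choice $w=\ka$ gives $d(\beta)=1$. So $w=\ka_1$, or else $w\in\{f,f'\}$ with $m$ even and $d_m\le2d_1<4$, which forces $k=8$.
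\item In type $E$, by (\ref{dims}), $w$ is $v_5$ in $E_6$, or $v_0$ or $v_5$ in $E_7$, or $v_0$ in $E_8$.
\end{itemize}
For these $w$ the recursion gives
\[
\begin{array}{llll}
D: & \la_m\ka_1=2\ka_{m-1}, & E_6: & \la_5v_5=2v_2,\\
D_6: & \la_4f=\ka_2+(\ka+f), & E_7: & \la_8v_5=2v_3,\qquad \la_8v_0=v_2+(v_0+v_6),\\
D_6: & \la_4f'=\ka_2+(\ka+f'), & E_8: & \la_{14}v_0=2v_4.
\end{array}
\]
Where the result is twice a vertex, (\ref{half}) shows that both lifts are solutions. Where there are three summands, one of the two halves in (\ref{half}) is a single vertex, necessarily the largest one. So exactly one lift is a solution, and we reserve the name $\hat w$ for it.

\subsection{Type $E$}

Suppose first that $\Gamma\ne\Lambda$. By (\ref{dims}) we have $I_\Lambda>d_m$. If $\Gamma=A$, then $\beta=\bar w$ with $w\in\Lambda$, and $d(v)\ge I_\Lambda>d_m$ is impossible.

If $\Gamma=D$, apply Lemma \ref{lift} to $\bar\beta$: the sector $\ka\bar\beta$ is $w+Jw$ or $w$ for some $w\in\Lambda$. By (\ref{prod}), $u\beta\bar\ka=v\bar\ka$ has at most two summands, so its dimension is at most $2d_m$. This excludes $w+Jw$. Hence $Jw=w$, $\beta=\check w$, $v\bar\ka=u\bar w$, and
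\[
t(u)t(w)\le 2d_m/I_\Lambda=1.633,\ 1.484,\ 0.982\qquad\text{for }\Lambda=E_6,\ E_7,\ E_8 .
\]
Up to symmetry, $(u,w)$ is then $(v_0,v_5)$ in $E_6$, or one of $(v_0,v_5)$, $(v_5,v_0)$, $(v_0,v_0)$ in $E_7$. The last fails, as $v_0\bar v_0$ has three summands. In the other cases $u\bar w=\la_n+\la_{k-n}$, with $n=3$ for $E_6$ and $n=5$ for $E_7$. For either lift, $u\check w$ is a sum of vertices of $D$ whose product with $\bar\ka$ is $\la_n+\la_{k-n}$. By (\ref{prod}) it is $\ka_n$. So both lifts are solutions, and they give different subfactors because no nontrivial $\mu$ fixes $u$.

Now let $\Gamma=\Lambda$. Then $d(\beta)=t(v)/t(u)\le\max t$, so $\beta$ is listed in Proposition \ref{small}. For $\beta=a_n^\pm$, equation (\ref{right}) and Lemma \ref{arm} give precisely
\[
R_\ell^\pm=[\ell,a_n^\pm]\quad(\ell\text{ leading to }v).
\]
In $E_6$, the pair $[u,\gamma a_1^\pm]=[u\gamma,a_1^\pm]$ gives nothing new. For the remaining $\beta$, the equation $t(u)d(\beta)=t(v)$ and table (\ref{dims}) leave only these candidates:
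\[
\begin{array}{ll}
E_6: & v_0\sigma=v_4\sigma=v_5,\quad v_1\sigma=v_3\sigma=v_2;\\
E_7: & v_0\tau=v_4,\quad v_5\delta=v_3,\quad v_0\delta=v_0+v_6;\\
E_8: & v_0\phi=v_6,\quad v_1\phi=v_5,\quad v_2\phi=v_4,\quad v_7\phi=v_3,\\
 & v_0s^\pm=v_7,\quad v_1s^\pm=v_4,\quad v_6s^\pm=v_3,\quad v_0\phi a_1^\pm=v_5,\quad v_0a_1^\pm s^\mp=v_4 .
\end{array}
\]
The products shown follow from Proposition \ref{small} and (\ref{knit}). All but $v_0\delta$ are solutions. The only identifications come from $\gamma$ in $E_6$, where $\gamma\sigma=\sigma$ and $\gamma a_2^\pm=a_2^\pm$. They are $[v_4,\sigma]=[v_0,\sigma]$, $[v_3,\sigma]=[v_1,\sigma]$ and $[v_4,a_2^\pm]=[v_0,a_2^\pm]$.

From now on we write $P_i,Q_i,R_i^\pm$ when $\ell=v_i$. We have proved the following.

\begin{theorem}\label{list}
Let $v\in\Gamma$ be a dual GHJ subfactor at any level. Then $L(v)$ consists of:
\begin{enumerate}
\item $F=[\ka,\hat v]$, if $Jv=v$ and $d(v)>\sqrt2$;
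\item $P_\ell=[\la_n,\ell]$, for each end $\ell$ leading to $v=\la_n\ell$;
\item $Q_\ell=[\ka_n,\hat\ell]$, for each such $\ell$ with $J\ell=\ell$ and $d(\ell)>\sqrt2$;
\item $R_\ell^\pm=[\ell,a_n^\pm]$, for each $\ell$ as in (2), if $\Gamma$ has type $E$;
\item the entries of the table below. A starred entry stands for two subfactors, one for each lift.
\end{enumerate}
\[
\begin{array}{c|c|l}
\Gamma & v & \\ \hline
A,\ k>4\text{ even} & \la_m & [f,\bar\ka]\\ \hline
D,\ k>4 & \ka_{m-1} & [f,\hat\ka_1]^*\\
D_6 & \ka_2 & [f,\hat f],\ [f,\hat f']\\
D_7 & \ka_3 & [v_0,\check v_5]^*\\
D_{10} & \ka_5 & [v_0,\check v_5]^*,\ [v_5,\check v_0]^*\\ \hline
E_6 & v_2 & [f,\hat v_5]^*,\ [v_1,\sigma]\\
 & v_5 & [v_0,\sigma]\\ \hline
E_7 & v_2 & [f,\hat v_0]\\
 & v_3 & [f,\hat v_5]^*,\ [v_5,\delta]\\
 & v_4 & [v_0,\tau]\\ \hline
E_8 & v_3 & [v_6,s^\pm],\ [v_7,\phi]\\
 & v_4 & [f,\hat v_0]^*,\ [v_0,a_1^\pm s^\mp],\ [v_1,s^\pm],\ [v_2,\phi]\\
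 & v_5 & [v_0,\phi a_1^\pm],\ [v_1,\phi]\\
 & v_6 & [v_0,\phi]\\
 & v_7 & [v_0,s^\pm]
\end{array}
\]
These subfactors are distinct, except that $R_4^\pm=R_0^\pm$ for $v=v_2$ in $E_6$.
\end{theorem}

\section{The lattice structure}

\subsection{Inclusions}

\begin{theorem}\label{order}
The order on $L(v)$ is generated by the following inclusions.
\begin{enumerate}
\item $[u,\beta]\subset F$ whenever $Ju=u$.
\item $Q_\ell\subset P_\ell$.
\item The inclusions below. The subfactor on the left is contained in each one on the right, and the signs within an inclusion are correlated.
\end{enumerate}
\[
\begin{array}{c|ll}
E_6,\ v_2 & R_5^\pm\subset R_0^\pm & [v_1,\sigma]\subset P_5,\ R_0^+,\ R_0^-\\ \hline
E_8,\ v_3 & [v_6,s^\pm]\subset R_0^\pm & [v_7,\phi]\subset R_0^+,\ R_0^-\\ \hline
E_8,\ v_4 & R_6^\pm\subset R_0^\pm & [v_2,\phi]\subset Q_6,\ R_0^+,\ R_0^-\\
 & R_7^\pm\subset R_0^\pm,\ [v_0,a_1^\pm s^\mp] & [v_1,s^\pm]\subset Q_7,\ R_0^\pm,\ [v_0,a_1^\mp s^\pm]\\ \hline
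E_8,\ v_5 & R_6^\pm\subset[v_0,\phi a_1^\pm] & [v_1,\phi]\subset Q_6,\ [v_0,\phi a_1^+],\ [v_0,\phi a_1^-]
\end{array}
\]
\end{theorem}

\begin{proof}
By Lemma \ref{pair}, the elements of $L(v)$ strictly above $[u,\beta]$ are the $[u',\mu\beta]$ with $[u',\mu]\in L(u)$. So we apply Theorem \ref{list} to the first entries $u$ that occur in that theorem. The element $[\ka,\hat u]$ of $L(u)$, when present, gives (1). The set $L(u)$ has other elements only in the following cases.

Let $u=\ka_n$ be the first entry of $Q_\ell$. Then $n=1$ and $k\ge8$, or $n\le3$ and $k=16$, or $n\le4$ and $k=28$. So $\ka_n$ is not in the table of Theorem \ref{list}. The only other element of $L(u)$ is $[\la_n,\ka]$, and it gives (2).

The remaining cases, with the other elements of $L(u)$, are
\[
\begin{array}{lll}
E_6: & u=v_5: & [v_0,\sigma];\\
 & u=v_1: & [\la_1,v_0],\ [v_0,a_1^\pm];\\
E_8: & u=v_6: & [v_0,\phi];\\
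 & u=v_7: & [v_0,s^\pm];\\
 & u=v_n\ (n=1,2): & [\la_n,v_0],\ [\ka_n,\hat v_0],\ [v_0,a_n^\pm].
\end{array}
\]
Multiply the second entries by $\beta$ and use the relations in Proposition \ref{small}. This gives (3), together with inclusions that follow from (2) and (3).
\end{proof}

\begin{remark}\label{compare}\rm
We compare with the arXiv version of \cite{X}, where $\la_{2j}$ is written $j$ and $\ka$ is written $\rho_0$. Five subfactors appear neither in its lists nor in its figures:
\begin{itemize}
\item $[f,\hat f]$ and $[f,\hat f']$, for $\ka_2$ in $D_6$;
\item the two subfactors $[f,\hat v_5]^*$, for $v_2$ in $E_6$;
\item $[f,\hat v_0]$, for $v_2$ in $E_7$.
\end{itemize}
All five come from (\ref{half}). At level $10$, the figures for $\ka_3$ and for $v_5$ place a subfactor of index $3+\sqrt3$ inside $F$. This would require the index $(3+\sqrt3)/2$, which \cite{Jo} forbids. The figure for $v_2$ at that level omits the inclusions $R_5^\pm\subset F$. The other lattices agree with ours up to labelling.
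\end{remark}

\subsection{Two applications}

\begin{corollary}
A GHJ subfactor or its dual has fewer than $\dim(N'\cap M_1)$ proper intermediate subfactors in total. In particular it satisfies Conjecture \ref{wall}.
\end{corollary}

\begin{proof}
For both $v$ and $\bar v$ the dimension is $\langle v\bar v,v\bar v\rangle$. This is at least the number $c(v)$ of summands of $v\bar v$, counted with multiplicity. We may assume that $L(v)$ is not empty, so $c(v)\ge2$.

In type $A$ we have $|L(\la_m)|\le2<m+1=c(\la_m)$. In type $D$ we have $|L(f)|\le1$, and $\ka_n\bar\ka_n=\la_n^2(1+J)$ has $2n+2$ summands. For $1\le n<m-1$ this exceeds $|L(\ka_n)|$, which is $2$ except for the values $4,4,6$ at $n=2,3,5$ in $D_6,D_7,D_{10}$. For $n=m-1$ the dimension is $4m-2$, while $|L(\ka_n)|$ is $4$ if $m=2$ and at most $8$ otherwise.

In type $E$ we use $(2-\la_1)\sum_n\la_n=1+J$. It shows that $c$ is the diagonal of the product of $1+J$ with the inverse Cartan matrix. For $v_0,v_1,\dots$ in order we get
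\[
\begin{array}{c|l|l}
 & |L(v)| & c(v)\\ \hline
E_6 & 0,3,12,3,0,2 & 2,6,12,6,2,4\\
E_7 & 1,5,6,16,6,1,1 & 3,8,15,24,12,4,7\\
E_8 & 1,5,5,8,20,8,2,3 & 4,12,24,40,60,28,8,16
\end{array}
\]
In the one case of equality, $\la_2$ occurs twice in $v_2\bar v_2$, so the dimension exceeds $c(v_2)$.
\end{proof}

The counterpart of the Aschbacher-Guralnick conjecture in \cite{X} asks whether the number of maximal intermediate subfactors, up to automorphisms of $M$ fixing $N$ pointwise, is at most the number of simple summands of $N'\cap M_1$. The counterexample given there is unaffected by Remark \ref{compare}.

\begin{corollary}
The answer is negative for $N=\bar v_3(M)$ in type $E_7$.
\end{corollary}

\begin{proof}
By Theorems \ref{list} and \ref{order}, $L(v_3)$ has twelve minimal elements: three $Q_\ell$, six $R_\ell^\pm$ and three from the table. So $L(\bar v_3)$ has twelve maximal elements. An automorphism fixing $N$ pointwise is a subsector of $\bar v_3v_3$. It is therefore inner by Proposition \ref{small}, and trivial because $N$ is irreducible. Finally, $N'\cap M_1$ is the algebra of self-intertwiners of $v_3\bar v_3$. Only $\la_0,\la_2,\dots,\la_{16}$ can occur in this sector, so the algebra has at most nine simple summands.
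\end{proof}

\end{document}
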